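\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\newcommand{\ot}{\otimes}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Lodd}{\Lambda_{\mathrm{odd}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
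\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Power operations and monoidal functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}
\begin{abstract}
\noindent
Abstract: Meir and Szymik proved that monoidal equivalences between representation categories of finite groups preserve the odd Adams operations. We show that this is true of full monoidal functors between linear symmetric monoidal categories, with no assumption of finiteness, semisimplicity or rigidity. The reason is that any two symmetries on any monoidal category give isomorphic actions of permutation groups of odd order on tensor powers. We also express the defect of every even Adams operation through that of the second. For finite groups, we determine exactly which operations of $\lambda$--rings are preserved by all monoidal equivalences, and which by all monoidal functors. Finally, we answer a question of Meir and Szymik in the negative: there are non-isomorphic groups of order $256$ with a monoidal equivalence that preserves all Adams operations.
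\end{abstract}

\section{Introduction}

The tensor product of a linear monoidal category makes its Grothendieck group into a ring. A symmetry adds actions of the symmetric groups on tensor powers, and with them exterior powers and Adams operations $\Psi^n$. One monoidal category can carry several symmetries. For instance, Davydov~\cite{Davydov}, Etingof--Gelaki~\cite{EG} and Izumi--Kosaki~\cite{IK} found non-isomorphic finite groups that are \emph{isocategorical}: their representation categories are monoidally equivalent. It is therefore natural to ask which power operations depend on the symmetry.

For the category $\Rep(G)$ of a finite group $G$ in characteristic $0$, part of the answer is known. The multiplicity of the trivial representation in $\Psi^n[V]$ is a higher Frobenius--Schur indicator, and these are monoidal invariants; see Ng--Schauenburg~\cite{NS} and Shimizu~\cite{Shimizu}. Meir and Szymik~\cite[Thm.~1.1]{MS} proved that a monoidal equivalence $\Rep(G)\to\Rep(G')$ preserves the entire operation $\Psi^n$ when $n$ is odd, and they gave an example where $\Psi^2$ is not preserved. Their proof is a character calculation that rests on the classification of these equivalences by cocycles on abelian normal subgroups. We will see that the result holds far beyond the reach of that classification.

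\subsection{The main results}

Let $\K$ be an algebraically closed field of characteristic $0$. By a \emph{linear symmetric category} we mean an essentially small, additive, idempotent complete, $\K$--linear symmetric monoidal category $\C$ with bilinear tensor product. Its Grothendieck ring $\rmK_0(\C)$, formed with respect to direct sums, is a $\lambda$--ring. The natural operations on $\lambda$--rings form the ring $\Lambda$ of symmetric functions over $\Z$, with the power sum $p_n$ acting as $\Psi^n$. We call the elements of
\[
\Lodd=\Lambda\cap\Q[p_1,p_3,p_5,\dots]
\]
the \emph{odd operations}. A functor \emph{preserves} an operation if the induced map of Grothendieck rings commutes with it.

\begin{theorem}\label{thm:main}
Let $F\colon\C\to\D$ be a full monoidal functor, not necessarily symmetric, between linear symmetric categories. Then $F$ preserves every operation in $\Lodd$, and in particular $\Psi^n$ for all odd $n$. For the even Adams operations we have
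\begin{equation}\label{eq:defect}
F\Psi^{2m}-\Psi^{2m}F=\Psi^m(F\Psi^2-\Psi^2F)\qquad\text{for all }m\geqslant1.
\end{equation}
\end{theorem}

The theorem covers representations of arbitrary groups, supergroups and triangular Hopf algebras, as well as categories that have no fiber functor, such as Deligne's interpolation categories. The Grothendieck rings may have torsion. The first assertion comes from Theorem~\ref{thm:two}, which holds in every monoidal category, linear or not. That result also gives the preservation of the odd Adams operations for affine group schemes over any field (Corollary~\ref{cor:schemes}).

Theorem~\ref{thm:main} is sharp, already for finite groups: no operation can be added, and without fullness only the ring operations remain.

\begin{theorem}\label{thm:sharp}
Let $f\in\Lambda$.
\begin{enumerate}
\item[\upshape(a)] The operation $f$ is preserved by all monoidal autoequivalences of $\Rep(G)$, for all finite groups $G$, if and only if $f\in\Lodd$.
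\item[\upshape(b)] The operation $f$ is preserved by all monoidal functors $\Rep(G)\to\Rep(G')$, for all finite groups $G$ and $G'$, if and only if $f\in\Z[p_1]$.
\end{enumerate}
\end{theorem}

Meir and Szymik ask in~\cite[Sec.~6]{MS} whether two finite groups must be isomorphic if some monoidal equivalence between their representation categories preserves $\Psi^2$ as well. The answer is no.

\begin{theorem}\label{thm:256}
There are non-isomorphic groups $G_0$ and $G_1$ of order $256$ and a monoidal equivalence $\Rep(G_0)\to\Rep(G_1)$ that preserves all Adams operations.
\end{theorem}

\subsection{Implications}

The following conditions on a pair of finite groups are compared in~\cite[Sec.~1.2]{MS}, and we keep the labels used there. Their representation categories are related by
\begin{enumerate}
\item[(G2)] a symmetric monoidal equivalence, which is to say that the groups are isomorphic;
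\item[(G3)] a monoidal equivalence preserving every Adams operation;
\item[(G4)] a monoidal equivalence preserving the odd Adams operations.
\end{enumerate}
For each of the implications $\text{(G2)}\Rightarrow\text{(G3)}\Rightarrow\text{(G4)}$, it was left open whether it can be reversed. Theorem~\ref{thm:256} shows that the first cannot.

Non-isomorphic groups that satisfy (G3) form a \emph{Brauer pair}: they have the same character table, including the power maps. Indeed, the conjugacy classes are the ring homomorphisms from the representation ring to $\K$, and the $n$--th power map is composition with $\Psi^n$. The first Brauer pairs are due to Dade~\cite{Dade}. Skrzipczyk showed by a computer calculation that the smallest Brauer pairs of $2$--groups have order $256$; see~\cite[Sec.~1]{EM}. Our groups must thus be among the pairs of that calculation, and what is new about them is the monoidal equivalence. It also follows that the order in Theorem~\ref{thm:256} is the least possible among $2$--groups, and that the isocategorical pairs of order $64$ in~\cite{IK,Sato} satisfy (G4) but not (G3). So neither implication can be reversed. The proofs of our three theorems do not use a computer.

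\subsection{Outline}

Section~\ref{sec:lambda} relates the odd operations to permutation groups of odd order. Section~\ref{sec:two} compares two symmetries on one monoidal category, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The examples that prove Theorem~\ref{thm:sharp} are in Section~\ref{sec:sharp}, and the groups of Theorem~\ref{thm:256} are in Section~\ref{sec:256}.

\subsection{Notation and conventions}

Monoidal functors are strong, and functors between linear categories are linear. We use the same letter for a functor and for the map it induces on Grothendieck rings. All $\lambda$--rings are special. For a finite group $G$, the category $\Rep(G)$ consists of the finite-dimensional representations over $\K$, and we identify its Grothendieck ring $\rmR(G)$ with the ring of virtual characters. We write $\Sigma_n$ for the symmetric group, $\rmC_n$ for the cyclic group of order $n$, and $A^\vee=\Hom(A,\K^\times)$ for the dual of a finite abelian group $A$.

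\section{Grothendieck rings and power operations}\label{sec:lambda}

The material in this section is standard. We put it in a form that involves no denominators.

\subsection{Grothendieck rings as $\lambda$--rings}

For a linear symmetric category $\C$, the exterior powers make $\rmK_0(\C)$ into a $\lambda$--ring; see Heinloth~\cite[Sec.~4]{Heinloth}. In particular, the $\Psi^n$ are ring endomorphisms with $\Psi^m\Psi^n=\Psi^{mn}$.

The Frobenius characteristic is a ring isomorphism $\ch\colon\bigoplus_n\rmR(\Sigma_n)\to\Lambda$, where the source has the induction product~\cite[I.7]{Macdonald}. It is given by
\begin{equation}\label{eq:ch}
\ch(\chi)=\frac1{n!}\sum_{w\in\Sigma_n}\chi(w)\,p_w,
\end{equation}
where $p_w$ is the product of the $p_k$ over the lengths $k$ of the cycles of $w$. For a representation $M$ of $\Sigma_n$ and an object $V$ of $\C$ we have $\ch(M)[V]=[\Hom_{\Sigma_n}(M,V^{\ot n})]$. Here the object on the right is the image of the averaging idempotent on $M^*\ot V^{\ot n}$. The formula holds because both sides define ring homomorphisms in $M$ that agree on the sign representations. By Frobenius reciprocity,
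\begin{equation}\label{eq:induced}
\ch(\Ind_P^{\Sigma_n}N)[V]=[\Hom_P(N,V^{\ot n})]
\end{equation}
for every representation $N$ of a subgroup $P\leqslant\Sigma_n$.

\subsection{A characterization of the odd operations}

\begin{proposition}\label{prop:induction}
The abelian group $\Lodd$ is generated by the elements $\ch(\Ind_P^{\Sigma_n}N)$ with $P$ of odd order.
\end{proposition}

\begin{proof}
The subring $\Lodd$ is graded. By~\eqref{eq:ch}, it contains $\ch(\chi)$ if and only if $\chi$ vanishes on all elements of even order. Characters induced from subgroups of odd order have this property.

Conversely, let $\chi$ have this property. By Brauer's induction theorem, $1=\sum_i\Ind_{E_i}^{\Sigma_n}\psi_i$ for some virtual characters $\psi_i$ of nilpotent subgroups $E_i$. Then $\chi=\sum_i\Ind_{E_i}^{\Sigma_n}(\psi_i\cdot\chi|_{E_i})$. So it suffices to consider a virtual character $\psi$ of a product $S\times P$, with $S$ a $2$--group and $P$ of odd order, that vanishes outside $P$. Write $\psi=\sum_\eta\psi_\eta\ot\eta$, where $\eta$ runs through the irreducible characters of $P$ and $\psi_\eta\in\rmR(S)$. The $\eta$ are linearly independent, so each $\psi_\eta$ vanishes away from the identity. It is therefore the regular character of $S$ times the integer $\langle1\,|\,\psi_\eta\rangle$. Hence $\psi$ is induced from a virtual character of $P$.
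\end{proof}

\begin{lemma}\label{lem:differences}
Let $\phi\colon R\to R'$ be a ring homomorphism between $\lambda$--rings. The set of $x\in R$ such that $\phi(f(x))=f(\phi(x))$ for all $f\in\Lodd$ is closed under differences.
\end{lemma}

\begin{proof}
In any $\lambda$--ring we have $f(x-y)=\sum f'(x)f''(y)$, where $f\mapsto\sum f'\ot f''$ is the ring homomorphism $\Lambda\to\Lambda\ot\Lambda$ that sends $p_n$ to $p_n\ot1-1\ot p_n$. It maps $\Lodd$ into the rational span of $\Lodd\ot\Lodd$. The quotient $\Lambda/\Lodd$ is torsion-free and finitely generated in each degree, so that $\Lodd$ is a direct summand of $\Lambda$. Thus $\Lodd$ is mapped into $\Lodd\ot\Lodd$ itself, and the claim follows.
\end{proof}

\section{Monoidal categories with two symmetries}\label{sec:two}

In this section $\E$ is an arbitrary monoidal category, and $\sigma$ and $\tau$ are two symmetries on it. For each object $V$ they give two homomorphisms
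\[
\rho_\sigma,\rho_\tau\colon\Sigma_n\longrightarrow\Aut(V^{\ot n}),
\]
where a permutation $w$ moves the factor in position $i$ to position $w(i)$.

\begin{theorem}\label{thm:two}
Let $P\leqslant\Sigma_n$ be a subgroup of odd order. There is an automorphism $u$ of $V^{\ot n}$, natural in $V$, such that $\rho_\sigma(w)\,u=u\,\rho_\tau(w)$ for all $w\in P$.
\end{theorem}

By Mac Lane's coherence theorem we may assume that $\E$ is strict. Let $s_k$ and $t_k$ be the images of the transposition $(k\ \,k+1)$ under $\rho_\sigma$ and $\rho_\tau$. Put $r=\sigma_{V,V}\tau_{V,V}\in\Aut(V\ot V)$. For $i\neq j$ define
\[
r_{ij}=\rho_\sigma(w)\,(r\ot\id)\,\rho_\sigma(w)^{-1},\qquad\text{where }w(1)=i\text{ and }w(2)=j.
\]
This does not depend on $w$, since permutations that fix $1$ and $2$ act only on the other factors. Naturality of $\sigma$ gives $r_{k,k+1}=\id\ot r\ot\id$, and we have $r_{21}=s_1(s_1t_1)s_1=r_{12}^{-1}$. Consequently
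\begin{equation}\label{eq:r}
\rho_\sigma(w)\,r_{ij}\,\rho_\sigma(w)^{-1}=r_{w(i)w(j)},\qquad r_{ji}=r_{ij}^{-1},\qquad r_{k,k+1}=s_kt_k.
\end{equation}

\begin{lemma}\label{lem:commute}
The automorphisms $r_{ij}$ commute with each other.
\end{lemma}

\begin{proof}
By~\eqref{eq:r}, it is enough to show that $r_{12}$ commutes with $r_{34}$ and with $r_{13}$. The first is clear. For the second, we calculate
\[
r_{13}r_{12}=(s_1s_2t_2s_1)(s_1t_1)=s_1s_2t_2t_1.
\]
On the first three factors $t_2t_1$ is $\tau_{V,V\ot V}$. Naturality of $\tau$ with respect to the morphism $\sigma_{V,V}$ gives $t_2t_1s_2=s_1t_2t_1$. Therefore
\[
(s_1s_2t_2t_1)s_2=s_1s_2s_1t_2t_1=s_2(s_1s_2t_2t_1).
\]
So $r_{13}r_{12}$ equals its conjugate under $s_2$, which is $r_{12}r_{13}$.
\end{proof}

\begin{remark}
The $s_k$ and $t_k$ satisfy the relations of the flat unrestricted, or flat welded, braid group of Kauffman and Lambropoulou~\cite{KL}. As a statement about that group, Lemma~\ref{lem:commute} is due to Bardakov, Bellingeri and Damiani~\cite[Prop.~5.5]{BBD}.
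\end{remark}

A \emph{tournament} on $\{1,\dots,n\}$ is a set $T$ of ordered pairs of distinct elements that contains exactly one of $(i,j)$ and $(j,i)$ whenever $i\neq j$. The group $\Sigma_n$ acts on the set of tournaments. Lemma~\ref{lem:commute} allows us to define
\[
u_T=\prod_{(i,j)\in I(T)}r_{ij},\qquad\text{where }I(T)=\{\,(i,j)\mid i<j\text{ and }(j,i)\in T\,\}.
\]

\begin{lemma}\label{lem:tournament}
We have $\rho_\sigma(w)\,u_T=u_{wT}\,\rho_\tau(w)$ for all $w\in\Sigma_n$ and all tournaments $T$.
\end{lemma}

\begin{proof}
The set of $w$ for which this holds for all $T$ is closed under products, so we may take $w=(k\ \,k+1)$. This transposition permutes the pairs $(i,j)\neq(k,k+1)$ with $i<j$, and such a pair lies in $I(T)$ if and only if its image lies in $I(wT)$. The pair $(k,k+1)$ lies in exactly one of the two sets. If it lies in $I(wT)$, then $u_{wT}=s_ku_Ts_k\,r_{k,k+1}$. If it lies in $I(T)$, then $s_ku_Ts_k=u_{wT}\,r_{k+1,k}$, which is the same equation. Substituting $r_{k,k+1}=s_kt_k$ gives $u_{wT}=s_ku_Tt_k$, as required.
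\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We use the classical fact that a permutation group of odd order preserves a tournament (compare~\cite{Moon}). A permutation that exchanges $i$ and $j$ has even order. Hence $(i,j)$ and $(j,i)$ never lie in the same $P$--orbit, and the orbits come in pairs that are reverse to each other. Choose one orbit from each pair, and let $T$ be their union. Then $wT=T$ for all $w\in P$, and $u=u_T$ has the desired property by Lemma~\ref{lem:tournament}.
\end{proof}

\begin{remark}
The theorem fails for every subgroup of even order. Take $\Z/2$--graded vector spaces with the ordinary symmetry and the Koszul symmetry, and let $V$ be one-dimensional in both degrees. A permutation with a cycle of even length has positive trace for the first action and trace zero for the second.
\end{remark}

The next result will replace Theorem~\ref{thm:two} for the even operations.

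\begin{lemma}\label{lem:four}
Let $W=V\ot V$ and $s=\sigma_{V,V}$. The automorphisms $c=\sigma_{W,W}(s\ot\id_W)$ and $c'=\tau_{W,W}(s\ot\id_W)$ are conjugate in $\Aut(W\ot W)$.
\end{lemma}

\begin{proof}
Take $n=4$ and $w=(13)(24)$, so that $c=\rho_\sigma(w)s_1$ and $c'=\rho_\tau(w)s_1$. Lemma~\ref{lem:tournament}, applied to $T=\{\,(i,j)\mid i<j\,\}$, gives $c'=(r_{13}r_{14}r_{23}r_{24})^{-1}c$. By~\eqref{eq:r}, we have $cr_{13}c^{-1}=r_{41}$ and $cr_{24}c^{-1}=r_{32}$. With $v=r_{13}r_{24}$ we get $v^{-1}cv=v^{-1}r_{14}^{-1}r_{23}^{-1}c=c'$.
\end{proof}

\section{Preservation of the odd operations}\label{sec:proof}

We first explain how a full monoidal functor $F\colon\C\to\D$ between symmetric monoidal categories leads to the situation of Section~\ref{sec:two}. Let $\E$ have the objects of $\C$ and the morphisms $\Hom_\E(X,Y)=\Hom_\D(FX,FY)$. The structure isomorphisms of $F$ make $\E$ a monoidal category, and $F$ factors into monoidal functors
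\[
\C\longrightarrow\E\longrightarrow\D.
\]
The second is fully faithful, so the symmetry of $\D$ induces a symmetry $\tau$ on $\E$. The image of the symmetry of $\C$ is another symmetry $\sigma$ on $\E$. It is natural because every morphism of $\E$ comes from $\C$, and this is the only use that we make of fullness. Theorem~\ref{thm:two} now reads as follows.

\begin{proposition}\label{prop:equivariant}
Let $F\colon\C\to\D$ be a full monoidal functor between symmetric monoidal categories, and let $P\leqslant\Sigma_n$ have odd order. There is a natural $P$--equivariant isomorphism $F(V^{\ot n})\cong(FV)^{\ot n}$, where $P$ acts through the symmetry of $\C$ on the left and through that of $\D$ on the right.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Linear functors preserve direct sums and images of idempotents. For a representation $N$ of a subgroup $P\leqslant\Sigma_n$ of odd order, Proposition~\ref{prop:equivariant} therefore gives
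\[
F\Hom_P(N,V^{\ot n})\cong\Hom_P(N,(FV)^{\ot n}).
\]
By~\eqref{eq:induced} and Proposition~\ref{prop:induction}, we get $F(f[V])=f[FV]$ for all $f\in\Lodd$ and all objects $V$. Lemma~\ref{lem:differences} extends this to all of $\rmK_0(\C)$.

We turn to~\eqref{eq:defect}. Let $W$ be an object of a linear symmetric category, and let $s$ be an involution of $W$ with eigenobjects $W_+$ and $W_-$. Let $c$ be $s\ot\id$ followed by the symmetry of $W\ot W$. Then $c^2=s\ot s$. Hence the eigenobjects $E_+(c)$ and $E_-(c)$ of $c$ for the eigenvalues $1$ and $-1$ have direct sum $W_+^{\ot2}\oplus W_-^{\ot2}$. On the first summand $c$ is the symmetry, and on the second it is the negative of the symmetry. As $\Psi^2$ of an object is its symmetric square minus its exterior square, we find
\begin{equation}\label{eq:eigen}
\Psi^2([W_+]-[W_-])=[E_+(c)]-[E_-(c)].
\end{equation}
Apply this in $\C$ to $W=V\ot V$ and $s=\sigma_{V,V}$, for which $[W_+]-[W_-]=\Psi^2[V]$, and apply it in $\D$ to $FW$ and $Fs$. By Lemma~\ref{lem:four} for the category $\E$, the functor $F$ takes the right hand side of the first equation to that of the second. Thus $F\Psi^2\Psi^2[V]=\Psi^2F\Psi^2[V]$.

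By additivity, $F$ commutes with $\Psi^2$ on the subring $\Psi^2\rmK_0(\C)$. This subring is stable under all Adams operations, and $F$ commutes with the odd ones. So $F$ commutes with every $\Psi^m$ on it. This says $F\Psi^{2m}=\Psi^mF\Psi^2$, which is~\eqref{eq:defect}.
\end{proof}

Proposition~\ref{prop:equivariant} does not refer to a ground field, and we can use it in positive characteristic too. For an affine group scheme $G$ over any field, let $\rmR(G)$ be the Grothendieck ring of its finite-dimensional representations with respect to exact sequences, with the usual $\lambda$--ring structure given by exterior powers.

\begin{corollary}\label{cor:schemes}
Let $G$ and $G'$ be affine group schemes over an arbitrary field. Every full exact monoidal functor between their categories of finite-dimensional representations preserves $\Psi^n$ for all odd $n$, including multiples of the characteristic.
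\end{corollary}

\begin{proof}
It suffices to treat an odd prime $n=\ell$. Let $\rmC_\ell$ permute the factors of $V^{\ot\ell}$ cyclically. We claim that
\[
(\ell-1)\Psi^\ell[V]=\ell\,[(V^{\ot\ell})^{\rmC_\ell}]-[V]^\ell.
\]
It is enough to check this for $\GL(V)$, whose representation ring embeds into that of the diagonal torus~\cite[Thm.~4]{Serre}. In any characteristic, the orbit sums of the standard basis vectors form a basis of the invariants. Their character is thus $p_\ell+(p_1^\ell-p_\ell)/\ell$, and the claim follows. An exact functor preserves invariants, so $F((V^{\ot\ell})^{\rmC_\ell})\cong((FV)^{\ot\ell})^{\rmC_\ell}$ by Proposition~\ref{prop:equivariant}. Finally, we can cancel $\ell-1$, since $\rmR(G')$ is free abelian on the simple representations.
\end{proof}

\section{Operations that are not preserved}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We start by reducing it to the case of Adams operations. Say that $f\in\Lambda$ \emph{involves} $p_k$ if $p_k$ occurs when $f$ is written as a rational polynomial in the power sums.

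\begin{lemma}\label{lem:reduction}
Let $F\colon\Rep(G)\to\Rep(G')$ be a monoidal functor that does not preserve $\Psi^k$, and let $f$ involve $p_k$. Then, for some finite cyclic group $H$, the induced monoidal functor $F_H\colon\Rep(G\times H)\to\Rep(G'\times H)$ does not preserve $f$.
\end{lemma}

Here a representation of $G\times H$ is viewed as an object of $\Rep(G)$ with an $H$--action. The functor $F_H$ induces $F\ot\id$ on $\rmR(G)\ot\rmR(H)$, and it is an autoequivalence if $F$ is one.

\begin{proof}
Write $f=Q(p_1,\dots,p_d)$. Choose a character $\chi$ of $G$ and an element $g\in G'$ so that the numbers $a_j=(F\Psi^j\chi)(g)$ and $b_j=(\Psi^jF\chi)(g)$ satisfy $a_k\neq b_k$. The polynomial
\[
\Delta(y,z)=Q(a_1y_1+z_1,\dots,a_dy_d+z_d)-Q(b_1y_1+z_1,\dots,b_dy_d+z_d)
\]
is non-zero, because its derivative with respect to $y_k$ at $y=0$ is $(a_k-b_k)(\partial_kQ)(z)$. The first $d$ power sums in $d$ variables are algebraically independent, and $\K$ contains infinitely many roots of unity. So there are roots of unity $\xi_1,\dots,\xi_d,\zeta_1,\dots,\zeta_d$ such that $\Delta(y,z)\neq0$ for $y_j=\sum_i\xi_i^j$ and $z_j=\sum_i\zeta_i^j$. Take a finite cyclic group $H=\langle h\rangle$ with representations $U$ and $U'$ on which $h$ has the eigenvalues $\xi_i$ and $\zeta_i$, respectively. For $x=\chi\ot[U]+1\ot[U']$, the value of $F_H(f(x))-f(F_H(x))$ at $(g,h)$ is $\Delta(y,z)$.
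\end{proof}

\subsection{Equivalences}

We use the twisting construction of~\cite{Davydov,EG,IK}. Explicit forms of the resulting functors appear in~\cite[Sec.~3]{MS} and~\cite[Sec.~3]{Galindo}, and the following version is convenient here.

Let $A$ be an abelian normal subgroup of a finite group $G$, and write $X=A^\vee$ additively. A representation $V$ of $G$ is the sum of its $A$--isotypical components $V(x)$. We have $gV(x)=V(gx)$, where $(gx)(a)=x(g^{-1}ag)$. We identify $\K A$ with the algebra of functions $u\colon X\to\K$, so that $u$ acts on $V(x)$ by the scalar $u(x)$.

\begin{lemma}\label{lem:twist}
Let $\alpha\colon X\times X\to\K^\times$ be a bicharacter, and let $\theta\colon\K G'\to\K G$ be an isomorphism of algebras. Assume that $\theta$ sends each member of a generating set of $G'$ to an element $gu$, where $g\in G$ and $u\colon X\to\K^\times$ satisfy
\begin{equation}\label{eq:twist}
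\frac{u(x+y)}{u(x)u(y)}=\frac{\alpha(gx,gy)}{\alpha(x,y)}.
\end{equation}
Then restriction along $\theta$ is a monoidal equivalence $F\colon\Rep(G)\to\Rep(G')$.
\end{lemma}

\begin{proof}
Define a natural isomorphism of vector spaces $FV\ot FW\to F(V\ot W)$ as multiplication by $\alpha(x,y)$ on $V(x)\ot W(y)$. Equation~\eqref{eq:twist} says that it commutes with the generators of $G'$. It is associative and unital since $\alpha$ is a bicharacter, and $F$ preserves the trivial representation since $u(0)=1$.
\end{proof}

The case $m=1$ of the next example recovers the failure of $\Psi^2$ for the dihedral group of order $8$ found in~\cite[Ex.~6.1]{MS}.

\begin{example}\label{ex:wreath}
For each $m\geqslant1$ we construct a monoidal autoequivalence that does not preserve $\Psi^{2m}$. Let $G=\rmC_2\wr\rmC_{2m}=A\rtimes\langle g\rangle$. Then $X=\F_2^{2m}$ and $(gx)_i=x_{i+1}$, with indices modulo $2m$. Put
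\[
\alpha(x,y)=(-1)^{x_1y_{m+1}+\dots+x_my_{2m}},\qquad u(x)=(-1)^{x_1x_{m+1}}.
\]
Both sides of~\eqref{eq:twist} equal $(-1)^{x_1y_{m+1}+x_{m+1}y_1}$. We have $(gu)^{2m}=1$, since each factor occurs twice in $\prod_{j=1}^{2m}u(g^jx)$. Also, $gu$ conjugates $A$ as $g$ does. So there is an endomorphism $\theta$ of $\K G$ that fixes $A$ and sends $g$ to $gu$. It is surjective, hence bijective, and Lemma~\ref{lem:twist} gives a monoidal autoequivalence $F$.

Let $a\in A$ be the element that corresponds to the function $x\mapsto(-1)^{x_1}$. In any representation, only the components with $gx=x$ contribute to the traces of $gu$ and $ga$. These $x$ are $(0,\dots,0)$ and $(1,\dots,1)$, where $u$ and $a$ agree. Hence $(F\psi)(g)=\psi(ga)$ for all $\psi\in\rmR(G)$.

Let $V$ be the standard representation of $G$ by signed permutation matrices of size $2m$, with character $\chi$. Its components belong to the unit vectors in $X$. Thus $u$ acts as the identity, so that $FV=V$, while $(ga)^{2m}$ acts as $-1$. We conclude that
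\[
(F\Psi^{2m}\chi)(g)=\chi((ga)^{2m})=-2m,\qquad(\Psi^{2m}F\chi)(g)=\chi(g^{2m})=2m.
\]
\end{example}

\subsection{Functors that are not full}

The next functor is an instance of the twists that Etingof and Gelaki~\cite{EG2} attach to bijective $1$--cocycles. The cocycle comes from a radical ring, as in Rump's work~\cite{Rump}.

\begin{example}\label{ex:nonfull}
For each $n\geqslant2$ we construct a monoidal functor that does not preserve $\Psi^n$. Choose a prime $\ell$ dividing $n$, and let $B$ be the ideal generated by $t$ in $\F_\ell[t]/(t^{n+1})$. The abelian group $H=1+B$ acts on the additive group $B$ by multiplication. Put $G=B^\vee\rtimes H$ and $G'=H^\vee$. A representation of $G$ is a $B$--graded vector space with an $H$--action such that $hV(b)=V(hb)$. A representation of $G'$ is an $H$--graded vector space.

Define $F$ by $(FV)(h)=V(h-1)$, and define a natural isomorphism $FV\ot FW\to F(V\ot W)$ by
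\[
v\ot w\longmapsto v\ot hw\qquad\text{for }v\in V(h-1),\ w\in W(h'-1).
\]
It respects the gradings because $(h-1)+h(h'-1)=hh'-1$. It is unital, and it is associative because both composites send $v\ot w\ot z$ to $v\ot hw\ot hh'z$. So $F$ is monoidal.

The map $F\colon\rmR(G)\to\rmR(G')=\Z[H]$ factors through restriction to $B^\vee$, a group whose exponent divides $n$. Therefore $F\Psi^n[V]=\dim(V)\cdot1$. On the other hand,
\[
\Psi^nF[V]=\sum_{h\in H}\dim V(h-1)\cdot h^n.
\]
For the regular representation all $V(b)$ are non-zero, and the two results differ because $(1+t)^n\neq1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The conditions are sufficient by Theorem~\ref{thm:main} and because monoidal functors induce ring homomorphisms. If $f\notin\Lodd$, then $f$ involves some $p_{2m}$, and we apply Lemma~\ref{lem:reduction} to Example~\ref{ex:wreath}. If $f\notin\Z[p_1]=\Lambda\cap\Q[p_1]$, then $f$ involves some $p_n$ with $n\geqslant2$, and we apply it to Example~\ref{ex:nonfull}.
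\end{proof}

\begin{corollary}
The operation given by the Schur functor of a partition $\mu$ is preserved by all monoidal equivalences of linear symmetric categories if and only if $\mu$ is a staircase $(k,k-1,\dots,1)$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:sharp}, the condition is that the irreducible character $\chi_\mu$ vanishes on all permutations of even order. If it does, its degree is divisible by the order of a Sylow $2$--subgroup. By the hook length formula all hook lengths of $\mu$ are then odd, and this characterizes the staircases. The converse follows from the Murnaghan--Nakayama rule.
\end{proof}

\section{An isocategorical Brauer pair}\label{sec:256}

It remains to prove Theorem~\ref{thm:256}. We work with the field $\F_8$ and its trace $\Tr(y)=y+y^2+y^4$, and we use $y^8=y$ and $\Tr(y^2)=\Tr(y)$ without comment. Let $Y$ be the kernel of the trace, and let $Z$ be the additive group $\F_8/\F_2$. Since $\Tr(1)=1$, the projection $Y\to Z$ is bijective.

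\subsection{The groups}

For $\epsilon\in\{0,1\}$, let $G_\epsilon$ be the set $\F_8\times\F_8\times Z$ with the multiplication
\[
(a,b,c)(a',b',c')=(a+a',\ b+b'+aa'^2,\ c+c'+ab'^2+a'^4b+\epsilon\,a^4a'^4).
\]
These are groups of order $256$. To see this for $G_0$, take the skew polynomial ring over $\F_8$ with $\pi a=a^2\pi$, modulo $\pi^4$. Then $G_0$ is the group of units $1+a\pi+b\pi^2+c\pi^3$ modulo the central subgroup $\{1,1+\pi^3\}$. The multiplication of $G_1$ differs from that of $G_0$ by a biadditive function of $a$ and $a'$, hence by a $2$--cocycle, with values in the central subgroup $Z=\{(0,0,c)\}$.

Write $N_a(b)=ab^2+a^4b$. For $g=(a,b,c)$ in $G_\epsilon$ we have
\begin{align}
g^{-1}(0,b',c')g&=(0,\,b',\,c'+N_a(b')),\label{eq:conj}\\
g^2&=(0,\,a^3,\,N_a(b)+\epsilon a).\label{eq:square}
\end{align}

\begin{lemma}\label{lem:classes}
If $b\neq0$, then $a\mapsto N_a(b)$ maps $\F_8$ onto $Z$. Hence the four elements $(0,b,c)$ are conjugate in $G_\epsilon$.
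\end{lemma}

\begin{proof}
Cubing permutes $\F_8^\times$, so $b=e^3$ with $e^7=1$. Then $N_a(b)=y+y^4$ for $y=a/e$. The additive map $y\mapsto y+y^4$ has kernel $\F_2$ and takes values in $Y$, so its image is $Y$. Now use~\eqref{eq:conj}.
\end{proof}

\subsection{The equivalence}

\begin{proposition}\label{prop:equivalence}
There is a monoidal equivalence $\Rep(G_0)\to\Rep(G_1)$ that preserves all Adams operations.
\end{proposition}

\begin{proof}
The formula $\langle t,c\rangle=\Tr(t^4c)$ defines a perfect pairing $Y\times Z\to\F_2$. For $b,t\in Y$ we have $t^4+t=t^2$, and therefore
\begin{equation}\label{eq:symmetric}
\langle t,N_a(b)\rangle=\Tr(ab^2t^4)+\Tr(ab^2t)=\Tr(ab^2t^2)=\langle b,N_a(t)\rangle.
\end{equation}
Let $A=\{\,(0,b,c)\mid b\in Y,\ c\in Z\,\}$. This is an elementary abelian normal subgroup of $G_0$. Its dual is $X=Z\times Y$, where $(s,t)$ is the character $(0,b,c)\mapsto(-1)^{\langle b,s\rangle+\langle t,c\rangle}$. By~\eqref{eq:conj} and~\eqref{eq:symmetric}, an element $g=(a,b,c)$ acts on $X$ by $g(s,t)=(s+N_a(t),t)$. For $x=(s,t)$ and $x'=(s',t')$ put $\alpha(x,x')=(-1)^{\langle t',s\rangle}$. Then
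\[
\frac{\alpha(gx,gx')}{\alpha(x,x')}=(-1)^{\Tr(at^2t'^2)}.
\]
A symmetric $2$--cocycle on an abelian group with values in the divisible group $\K^\times$ is a coboundary. So there is a function $\kappa\colon\F_8\to\K^\times$ with
\[
\kappa(y+y')=(-1)^{\Tr(yy')}\kappa(y)\kappa(y'),
\]
and then $\kappa(0)=1$. Define $u_a(s,t)=\kappa(a^2t)$. Since $\Tr(a^4tt')=\Tr(at^2t'^2)$, the element $g$ and the function $u_a$ satisfy~\eqref{eq:twist}.

The function $u_a$ depends only on $t$. It is therefore a unit of the central subalgebra $\K Z$ of $\K G_0$. We have $u_0=1$, and the equation $\Tr(a^2a'^2t^2)=\langle t,a^4a'^4\rangle$ shows that
\[
u_au_{a'}=(0,0,a^4a'^4)\,u_{a+a'}.
\]
Hence $\theta(a,b,c)=(a,b,c)\,u_a$ defines a homomorphism of algebras $\theta\colon\K G_1\to\K G_0$. It is the identity on $\K Z$, so it is surjective, and thus an isomorphism. Lemma~\ref{lem:twist} provides a monoidal equivalence $F$.

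Let $V$ be an irreducible representation of $G_0$ with character $\chi$. The subgroup $Z$ acts on $V$ by signs, and so acts trivially on $V\ot V$. Thus each $u_a$ acts as the identity on the symmetric and exterior squares of $V$. By~\eqref{eq:square} for $G_0$, we get
\[
(F\Psi^2\chi)(a,b,c)=(\Psi^2\chi)(a,b,c)=\chi(0,a^3,N_a(b)).
\]
By~\eqref{eq:square} for $G_1$, and since $u_0=1$, we get
\[
(\Psi^2F\chi)(a,b,c)=\chi(0,a^3,N_a(b)+a).
\]
The two arguments of $\chi$ are equal if $a=0$, and they are conjugate by Lemma~\ref{lem:classes} otherwise. So $F$ preserves $\Psi^2$. By Theorem~\ref{thm:main}, it preserves all Adams operations.
\end{proof}

\subsection{The groups are not isomorphic}

\begin{lemma}\label{lem:21}
Let $f_1$ and $f_2$ be additive bijections of $\F_8$ with $f_2(a^3)=f_1(a)^3$ for all $a$. Then $f_1(a)=ea^{2^i}$ for some $e\in\F_8^\times$ and some $i$.
\end{lemma}

\begin{proof}
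The maps $f_1$ that admit such an $f_2$ form a subgroup $L$ of $\GL_3(\F_2)$. It contains the group of the $21$ maps $a\mapsto ea^{2^i}$. Since cubing is bijective, there are seven three-element subsets of $\F_8^\times$ whose cubes add up to zero, and $L$ permutes them. Each is a basis over $\F_2$, because $a^3+a'^3+(a+a')^3=aa'(a+a')$ is non-zero for distinct $a,a'\in\F_8^\times$. Hence $|L|\leqslant7\cdot6$, and $|L|$ is $21$ or $42$. The simple group $\GL_3(\F_2)$ of order $168$ has no subgroup of index $4$, so $|L|=21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:256}]
In view of Proposition~\ref{prop:equivalence}, we only have to rule out an isomorphism $f\colon G_1\to G_0$.

Let $D=\{(0,b,c)\}$. By~\eqref{eq:square} and Lemma~\ref{lem:classes}, this is the subgroup of $G_\epsilon$ generated by the squares, and by~\eqref{eq:conj} we have $Z=[G_\epsilon,D]$. So $f$ induces additive bijections $f_1$, $f_2$ and $f_3$ of $G_\epsilon/D=\F_8$, of $D/Z=\F_8$ and of $Z$. The same two formulas give
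\[
f_2(a^3)=f_1(a)^3,\qquad f_3(N_a(b))=N_{f_1(a)}(f_2(b))\text{ in }Z.
\]
The maps $(a,b,c)\mapsto(ea,e^3b,c)$ for $e\in\F_8^\times$ and $(a,b,c)\mapsto(a^2,b^2,c^2)$ are automorphisms of $G_0$. By Lemma~\ref{lem:21}, we can compose $f$ with these to arrange that $f_1$ is the identity. Then $f_2$ and $f_3$ are the identity as well.

It follows that $f(0,b,c)=(0,b,c+\eta(b))$ for an additive map $\eta\colon\F_8\to Z$, which we lift to an additive map $\F_8\to\F_8$. The automorphism of $G_1/Z=G_0/Z$ induced by $f$ is the identity on the central subgroup $D/Z$ and on the quotient by it. So the first two coordinates of $f(a,0,0)$ are $a$ and $\delta(a)$, for an additive map $\delta\colon\F_8\to\F_8$. Applying $f$ to the relation $(a,0,0)^2=(0,a^3,a)$ in $G_1$ shows that the function
\[
q(a)=a+\eta(a^3)+a\,\delta(a)^2+a^4\delta(a)
\]
takes its values in $\F_2$.

Every additive map $\F_8\to\F_8$ is an $\F_8$--linear combination of $a$, $a^2$ and $a^4$. Writing $\delta(a)=\delta_0a+\delta_1a^2+\delta_2a^4$, we find
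\[
q(a)=(1+\delta_2)\,a+\delta_2^2\,a^2+(\text{a linear combination of }a^3,a^5,a^6).
\]
Squaring permutes the functions $a^3$, $a^5$ and $a^6$, so that
\[
q(a)^2=(1+\delta_2)^2a^2+\delta_2^4\,a^4+(\text{a linear combination of }a^3,a^5,a^6).
\]
We have $q^2=q$, and the functions $a,a^2,\dots,a^6$ on $\F_8$ are linearly independent. The coefficients of $a$ give $\delta_2=1$, and those of $a^4$ give $\delta_2=0$. This contradiction finishes the proof.
\end{proof}

\begin{remark}
For every $k$, the $k+1$ groups $G_0^i\times G_1^{k-i}$ are pairwise non-isomorphic by the Krull--Remak--Schmidt theorem. External products of the equivalence above with identity functors show that any two of them satisfy (G3). So arbitrarily many finite groups can share a monoidal representation category together with all of its Adams operations.
\end{remark}

\end{document}
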